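# Someone is always confident: a short proof that Bayesian voters reach consensus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Tamuz proved that Bayesian agents who vote publicly and repeatedly on a binary state almost surely reach permanent unanimity. We derive this from Bayes' rule and one telescoping sum. The proof uses no limiting beliefs, no martingale convergence and no agreement theorem. It also gives an explicit bound on the time to consensus. We include short proofs of the other three theorems of their paper.

## 1. The model and the theorem

A state $S$ is uniform on $\{0,1\}$. Given $S$, agents $1,\dots,n$ receive independent signals $W_1,\dots,W_n$ with law $\mu_S$. The probability measures $\mu_0,\mu_1$ are mutually absolutely continuous. Put
$$x=\log\frac{d\mu_1}{d\mu_0},\qquad X_i=x(W_i),\qquad L=X_1+\dots+X_n .$$
The law of $X_i$ is assumed to have no atoms. Conditioning on $S,X_2,\dots,X_n$ then shows that $L\neq0$ almost surely.

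The agents vote in rounds $t=1,2,\dots$. Let $H_t$ be the history of all votes cast before round $t$. The log-odds and the vote of agent $i$ in round $t$ are
$$Y_i(t)=\log\frac{\mathbb P(S=1\mid W_i,H_t)}{\mathbb P(S=0\mid W_i,H_t)},\qquad V_i(t)=\mathbf 1\{Y_i(t)>0\}.$$

**Theorem 1** (Mossel and Tamuz [1]).

**(a) Unanimity.** Almost surely there are a time $T$ and a vote $V$ such that $V_i(t)=V$ for all $i$ and all $t\ge T$.

**(b) Monotonicity.** For each $i$, the probability $\mathbb P(V_i(t)=S)$ is nondecreasing in $t$.

**(c) Tractability.** Suppose that $x$ and the distribution functions $F_s(u)=\mu_s(x\le u)$ can be evaluated in constant time. Then $V_i(t)$ can be computed from $W_i$ and $H_t$ in time $O(nt)$. As in [1], real arithmetic and logarithms have unit cost.

**(d) Learning.** There are $C>0$ and $n_0$, depending only on $\mu_0,\mu_1$, such that $\mathbb P(V_i(2)=S\text{ for all }i)>1-e^{-Cn}$ for all $n>n_0$.

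The main difficulty is (a). One must exclude the possibility that the agents drift towards indifference while their votes never settle.

## 2. Earlier proofs and what is new

The general agreement theorems for social networks [4, 5, 6] allow indifference in the limit, so they do not give (a). I know of two earlier routes that do.

**The original proof** [1] tracks the interval in which each $X_i$ is publicly known to lie. It uses monotonicity, continuity and strict interior bounds for the log-likelihood ratio of an interval. It then proves a criterion for unanimity in terms of interval lengths, passes to the limiting intervals, and treats three cases.

**A shorter route** follows from the work of Mossel, Mueller-Frank, Sly and Tamuz [2]; see in particular Theorem 7 in Appendix A of the arXiv version. It has three steps.

1. Pass to infinite time, and show that limiting votes are optimal given the limiting information.
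2. Show by a no-trade argument that disagreement makes every agent indifferent.
3. Show that this common belief equals the belief given all signals, so that $L=0$. This step adapts an aggregation theorem of DeMarzo and Skiadas [3].

**The proof below** works with finite histories only. We add an observer who has no signal. Bayes' rule then shows that in every round someone has log-odds at least $|L|/(2n)$ in absolute value. A telescoping sum shows that such a confident agent can contradict a vote of the previous round only finitely often. Unanimity follows at once.

The analysis of intervals, the passage to limiting information and the analysis of indifference are all unnecessary. Moreover, the two formulas used in the proof are the ones that give (c) and (b). The argument also yields a bound on the time to consensus (Theorem 2), which the limiting arguments do not supply.

**Credit.** The ingredients are familiar, and all are proved here. Formula (1) and the algorithm for (c) are from [1]. Identity (2) is the classical rule for pooling conditionally independent opinions; see [7]. Identity (3) is an exact form of the imitation principle [4, 5]. Outside observers and bounded potentials are used to study approximate agreement in [8, 9, 10]. The new step is to read (2) as a pathwise lower bound on confidence that does not decay with time, and to insert that bound in (3).

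## 3. Proof of unanimity

Add an observer, agent $0$, who has no signal. Her log-odds $Y_0(t)$ are conditioned on $H_t$ alone, and she votes by the same rule as the others. Her vote is a function of $H_t$, so she changes nobody's information or behaviour.

**Step 1: someone is always confident.** Fix a history $h$ with $\mathbb P(H_t=h)>0$. For $j\ge1$, let $A_j$ be the set of signals with which agent $j$, shown the successive rounds of $h$, would cast the votes that $h$ assigns to her. Then
$$\{H_t=h\}=\{W_1\in A_1,\dots,W_n\in A_n\}.$$
Put $\ell_j=\log\big(\mu_1(A_j)/\mu_0(A_j)\big)$, which is finite by mutual absolute continuity. The signals are independent given $S$, so on $\{H_t=h\}$ Bayes' rule gives
$$Y_0(t)=\sum_{j=1}^n\ell_j,\qquad Y_i(t)=X_i+\sum_{j\ne i}\ell_j\quad(1\le i\le n).\tag{1}$$
Summing over $i$, we find that almost surely, for every $t$,
$$L=Y_1(t)+\dots+Y_n(t)-(n-1)Y_0(t).\tag{2}$$
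Hence in every round some $i\in\{0,\dots,n\}$ has $|Y_i(t)|\ge |L|/(2n)$.

**Step 2: contradicting a vote gains accuracy.** Let $p_i(t)=\mathbb P(V_i(t)=S)$ and $c(y)=\tanh(|y|/2)$. At log-odds $y$, the probabilities of the two states differ by $c(y)$.

In round $t+1$, agent $i$ knows $V_j(t)$ and votes for a most likely state. If her vote differs from $V_j(t)$, then, given her information, its probability of being correct is higher by $c(Y_i(t+1))$. Taking expectations gives, for all $i,j\in\{0,\dots,n\}$,
$$p_i(t+1)-p_j(t)=\mathbb E\Big[c\big(Y_i(t+1)\big)\,\mathbf 1\{V_i(t+1)\ne V_j(t)\}\Big].\tag{3}$$

**Step 3: telescope.** Sum (3) over all $i,j$ and over $t=1,\dots,m$. The left side telescopes to $(n+1)\sum_i\big(p_i(m+1)-p_i(1)\big)\le(n+1)^2$. So the nonnegative series
$$\sum_{t\ge1}\sum_{i,j}c\big(Y_i(t+1)\big)\,\mathbf 1\{V_i(t+1)\ne V_j(t)\}$$
has finite expectation, and is therefore almost surely finite.

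Since $L\ne0$ almost surely, for all large $t$ every term is smaller than $\delta=c\big(L/(2n)\big)>0$. But by Step 1, some $i=i(t)$ has $c(Y_i(t+1))\ge\delta$. For this $i$ all the indicators must vanish, that is,
$$V_0(t)=V_1(t)=\dots=V_n(t)=V_i(t+1).$$
Thus every late round is unanimous and shares a vote with the next round. This proves (a). ∎

**Remark.** We did not use that the agents have the same signal law, and we used the absence of atoms only to get $L\ne0$. Without these two assumptions, the proof gives permanent unanimity almost surely on the event $\{L\neq0\}$.

## 4. The other three parts

**Proof of (b).** Take $j=i$ in (3). ∎

**Proof of (c).** By (1), agent $j$ votes $1$ exactly when $X_j$ exceeds the public threshold
$$\theta_j=\ell_j-(\ell_1+\dots+\ell_n).$$
By induction on the round, we may therefore take $A_j=\{a_j<x\le b_j\}$, and then
$$\ell_j=\log\frac{F_1(b_j)-F_1(a_j)}{F_0(b_j)-F_0(a_j)}.$$

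Start with $a_j=-\infty$ and $b_j=+\infty$. For each past round in order, compute all the $\ell_j$, their sum, and all the $\theta_j$. Then replace $a_j$ by $\max(a_j,\theta_j)$ if $j$ voted $1$, and replace $b_j$ by $\min(b_j,\theta_j)$ if $j$ voted $0$. After $t-1$ rounds, compute $\theta_i$ once more and output $\mathbf 1\{X_i>\theta_i\}$. Each round costs $O(n)$. ∎

**Proof of (d).** We use the standard Bhattacharyya bound. Given $S=s$, the first votes of agents $1,\dots,n$ are independent bits with mean $\alpha_s=\mu_s(x>0)$. Call their joint law $Q_s$. Since $\int(e^x-1)\,d\mu_0=0$ and $x$ is not almost everywhere zero,
$$\alpha_1-\alpha_0=\int(e^x-1)^+\,d\mu_0>0.$$
By Cauchy–Schwarz,
$$\rho=\sqrt{\alpha_0\alpha_1}+\sqrt{(1-\alpha_0)(1-\alpha_1)}<1.$$
Each agent could compute and copy the observer's current vote, so
$$1-p_i(2)\le1-p_0(2)=\frac12\sum_{v\in\{0,1\}^n}\min\big(Q_0(v),Q_1(v)\big)\le\frac12\sum_v\sqrt{Q_0(v)Q_1(v)}=\frac{\rho^n}{2}.$$
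The probability that some agent errs in round 2 is therefore at most $n\rho^n/2$. This gives (d) for any $0<C<\log(1/\rho)$. ∎

By (a) and (b), the final decision satisfies $\mathbb P(V\ne S)=\lim_t\big(1-p_1(t)\big)\le\rho^n/2$ for every $n$.

## 5. A by-product: the time to consensus

This section is not needed for Theorem 1.

**Theorem 2.** Let $T$ be the first round in which agents $1,\dots,n$ vote alike. Almost surely they repeat that vote in every later round, and
$$\mathbb E\big[(T-1)\tanh(|L|/2)\big]\le 2n^2 .$$
Consequently, for every integer $t\ge1$ and every $\varepsilon>0$,
$$\mathbb P(T>t)\le\mathbb P(|L|<\varepsilon)+\frac{2n^2}{t\,\tanh(\varepsilon/2)}.$$

**Proof.** The number $e^{\ell_j}$ is the $\mu_0$-average of $e^x$ over $A_j$. A vote for $1$ removes from $A_j$ the signals with $x\le\theta_j$, so it cannot decrease $\ell_j$. Hence, by (1), no $Y_i$ decreases after a unanimous vote for $1$, and everyone votes $1$ again. In the same way, a unanimous vote for $0$ is repeated.

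Give the observer weight $w_0=n$ and every other agent weight $w_i=1$. The function $c$ is subadditive, because it vanishes at $0$ and is increasing and concave in $|y|$. So (2) gives
$$c(L)\le\sum_{i=0}^n w_i\,c\big(Y_i(t+1)\big).$$
If $t<T$, both votes occur in round $t$, so every $i$ has $V_i(t+1)\ne V_j(t)$ for some $j$. Therefore
$$c(L)\,\mathbf 1\{t<T\}\le\sum_{i,j}w_iw_j\,c\big(Y_i(t+1)\big)\,\mathbf 1\{V_i(t+1)\ne V_j(t)\}.$$
Take expectations, apply (3), and sum over $t\le m$. Since $\sum_iw_i=2n$ and $p_i(1)\ge\frac12$,
$$\mathbb E\big[c(L)\min(T-1,m)\big]\le 2n\sum_iw_i\big(p_i(m+1)-p_i(1)\big)\le2n^2 .$$
Let $m\to\infty$ to get the first bound. On $\{T>t,\ |L|\ge\varepsilon\}$ we have $(T-1)c(L)\ge t\,c(\varepsilon)$, so Markov's inequality gives the second. ∎
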